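\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{MainThm}{Theorem}
\renewcommand{\theMainThm}{\Alph{MainThm}}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[subsection]
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{setup}[defn]{Hypothesis}

\newcommand{\bG}{\mathbf G}\newcommand{\bS}{\mathbf S}\newcommand{\bP}{\mathbf P}
\newcommand{\bM}{\mathbf M}\newcommand{\bU}{\mathbf U}\newcommand{\bQ}{\mathbf Q}
\newcommand{\bH}{\mathbf H}\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}\newcommand{\cC}{\mathcal C}\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}\newcommand{\cL}{\mathcal L}\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\Sp}{Sp}
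\DeclareMathOperator{\Res}{Res}\DeclareMathOperator{\dlog}{dlog}\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[The $p$-adic holomorphic discrete series]{Admissibility and length of the $p$-adic holomorphic discrete series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the holomorphic discrete series of an isotropic $p$-adic group, realised on the complement of a compact family of hypersurfaces in a flag variety, is admissible: this happens only for products of Drinfeld spaces. We also show that these representations have infinite length on the $p$-adic Siegel half-spaces and orthogonal symmetric spaces of dimension at least three.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $L$ be a finite extension of $\mathbb Q_p$, let $\bG$ be a simply connected semisimple $L$-group without anisotropic factors, and put $G=\bG(L)$. Let $K/L$ be a finite extension which splits $\bG$, and let $X$ be a flag variety of $\bG_K$ on which no $L$-simple factor acts trivially. Take an ample line bundle $\cL$ on $X$ and a non-empty closed $G$-stable set $\cC$ of $K$-rational members of its linear system. Then
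\[\Sigma:=X^{\rm an}\setminus\bigcup_{D\in\cC}D\]
is a Stein space with an action of $G$. For every homogeneous vector bundle $\cE$ on $X$, the strong dual $\cE(\Sigma)'$ is a locally analytic $G$-representation. These representations are the $p$-adic counterparts of the holomorphic discrete series of a real group.

\vskip5pt
The model case is Drinfeld's space $\Omega^n_L$, the complement of the $L$-rational hyperplanes in $\PP^n$, with $G=\SL_{n+1}(L)$. Its holomorphic discrete series was introduced by Morita--Murase \cite{MM} for $n=1$ and by Schneider \cite{Sch} in general. Its structure was found by Schneider--Teitelbaum \cite{STbv} for the canonical bundle and by Orlik \cite{Orl} for all $\cE$. In particular these representations are admissible in the sense of \cite{ST}, which places them in an abelian category where they can be studied algebraically.

The construction has since been carried over to other groups. Qi--Yang \cite{QY} defined a $p$-adic Siegel half-space and its holomorphic discrete series for $\Sp_{2n}(L)$, and Qi \cite{Qi} treated split groups in general. Darmon--Gehrmann--Lipnowski \cite{DGL} attached a space of the same kind to an orthogonal group, as the domain of their rigid meromorphic cocycles. Local analyticity of the dual is proved in \cite{QY}. As far as we know, two basic questions have remained open for all these spaces beyond Drinfeld's: is $\cE(\Sigma)'$ admissible, and does it have finite length? We answer the first question completely, and the second for generalised Grassmannians other than projective space.

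\subsection{The classification}
We say that $(\bG,X,\Sigma)$ is of \emph{Drinfeld type} if $\bG\cong\prod_i\Res_{F_i/L}\SL_{n_i+1}$ and there are $L$-embeddings $F_i\to K$ for which $\Sigma\subset X^{\rm an}$ is equivariantly isomorphic to $\prod_i\Omega^{n_i}_{F_i}\otimes_{F_i}K\subset\prod_i\PP_K^{n_i,\rm an}$.

\begin{MainThm}\label{A} The following are equivalent.
\begin{enumerate}[(a)]
\item $\cE(\Sigma)'$ is admissible for some homogeneous vector bundle $\cE\neq0$.
\item $\cE(\Sigma)'$ is admissible for every homogeneous vector bundle $\cE$.
\item The continuous duals of $H^1_{\rm dR}(\Sigma)$ and $H^2_{\rm dR}(\Sigma)$ are admissible smooth representations.
\item $(\bG,X,\Sigma)$ is of Drinfeld type.
\end{enumerate}
\end{MainThm}

This is proved in \S\ref{proofA}. The implication from (d) to (b) follows from Orlik's theorem, and our contribution is the converse. There is no condition on $p$, the group need not be quasi-split, and the members of $\cC$ are not assumed to be unions of Schubert varieties. It does matter that they are hypersurfaces. The theorem says nothing about general period domains, whose coherent cohomology is studied in \cite{Spe}.

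\subsection{Length}
A topological representation has \emph{infinite length} if it has arbitrarily long chains of closed invariant subspaces.

\begin{MainThm}\label{B} Let $\bG$ be absolutely almost simple, let $X=(\bG/\bQ)_K$ for a parabolic $L$-subgroup $\bQ$ which is maximal over $K$, and let $\cC$ be the set of $L$-rational translates of the Schubert divisor. If $X$ is not a projective space, then $\cE(\Sigma)$ has infinite length for every homogeneous vector bundle $\cE\ne0$.
\end{MainThm}

This combines Theorems \ref{moduli} and \ref{quadric}. It applies to every holomorphic discrete series of \cite{QY} with $n\geq2$, and to the spaces of \cite{DGL} for quadratic forms in at least five variables.

\subsection{The Siegel half-space}
By Schneider--Stuhler \cite{SS}, the de Rham cohomology of $\Omega^n_L$ involves only $n+1$ irreducible representations, none of them supercuspidal. The symplectic analogue behaves in the opposite way.

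\begin{MainThm}\label{C} Let $\Sigma$ be the Siegel half-space of $G=\Sp_{2n}(L)$, with $n\geq3$. Then $C_c^\infty(G/\{\pm1\},K)$ is a subquotient of the continuous dual of $H^5_{\rm dR}(\Sigma)$. Hence so is every irreducible smooth representation of $G/\{\pm1\}$.
\end{MainThm}

The proof is in \S\ref{proofC}.

\subsection{The method}
We pair logarithmic forms with small analytic tori in $\Sigma$. For Drinfeld's space, residues and logarithmic forms were used in this way by de Shalit \cite{dS} and Iovita--Spiess \cite{IS}. Our tori sit near a general point of the intersection of two hypersurfaces. We show that they survive averaging over a compact open subgroup, so that admissibility forces the intersection to have a compact $G$-orbit. For two opposite Schubert divisors this is a very strong condition, and it singles out $\SL_{n+1}$ acting on $\PP^n$. Theorems \ref{B} and \ref{C} use intersections of more divisors.

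\section{Some preliminaries}

Put $N=\dim X$. If $V$ is the space of global sections of a line bundle on $X$, we write $\PP(V)$ for its variety of lines. For $x\in\PP(V)(K)$, we denote by $f_x$ a generator of $x$ and by $D_x$ its divisor. All line bundles on $X$ are equivariant, because $\bG$ is simply connected. We often use that the $L$-points of a connected linear $L$-group are Zariski dense.

\subsection{The space $\Sigma$}
Choose a basis $(s_i)$ of $H^0(X,\cL)$, and scale each $f_x$ with $x\in\cC$ to be primitive in the lattice it spans. Put
\[\Sigma_n=\{z: |p^ns_i/f_x|(z)\leq1\text{ for all $i$ and all }x\in\cC\}.\]
The condition imposed by $x$ depends only on $f_x$ modulo $p^{n+1}$, and $\cL$ is very ample. So $\Sigma_n$ is affinoid, and it is a relatively compact Weierstrass domain in $\Sigma_{n+1}$. By the maximum principle and the compactness of $\cC$, a morphism from an affinoid to $X^{\rm an}$ with image in $\Sigma$ factors through some $\Sigma_n$. Thus $\Sigma$ is admissible open and Stein, as in \cite[\S1]{SS}.

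A sufficiently small open subgroup of $G$ acts analytically on $\cE(\Sigma_n)$. Hence, as in \cite{STbv}, $\cE(\Sigma)$ is a nuclear Fr\'echet space and $\cE(\Sigma)'$ is a locally analytic representation of compact type. Closed invariant subspaces of $\cE(\Sigma)$ and of $\cE(\Sigma)'$ correspond to each other by taking annihilators.

\subsection{De Rham homology}
Let $H_m(\Sigma)$ be the space of continuous linear forms on the closed $m$-forms on $\Sigma$ which vanish on the exact forms. This is the continuous dual of $H^m_{\rm dR}(\Sigma)$. By Cartan's formula the Lie algebra acts trivially on it, so it is a smooth representation.

\begin{prop}\label{toDR} If $\cE(\Sigma)'$ is admissible for some $\cE\neq0$, then every $H_m(\Sigma)$ is an admissible smooth representation.
\end{prop}
\begin{proof} Admissibility passes to closed subrepresentations and their quotients \cite[Prop.~6.4]{ST}, and to tensor products with finite-dimensional representations \cite[Prop.~6.1.5]{Em}. For smooth representations it agrees with the usual notion \cite[Thm.~6.6]{ST}.

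Every algebraic representation of a closed subgroup of $\bG_K$ is a subquotient of a representation of $\bG_K$. So $\cE^\vee$ is a homogeneous subquotient of $V\otimes\cO$ for some algebraic representation $V$, and therefore $\cO\subset\cE^\vee\otimes\cE$ is a subquotient of $V\otimes\cE$. Taking sections over the Stein space $\Sigma$ is exact, so $\cO(\Sigma)'$ is admissible. The bundle of $m$-forms is a subbundle of $\bigwedge^m\mathrm{Lie}(\bG_K)^\vee\otimes\cO$, and the claim follows.
\end{proof}

\subsection{Three lemmas on groups and divisors}
Fix a maximal $L$-split torus $\bS$ with centraliser $\bM$, and a minimal parabolic $L$-subgroup $\bP=\bM\bU$. Let $\mathfrak U$ be the finite set of unipotent radicals of minimal parabolic $L$-subgroups containing $\bS$.

\begin{lem}\label{contract} Let $V$ be an algebraic representation of $\bG_K$ and $v\in\PP(V)(K)$. Let $t=\nu(p^{-1})$, where $\nu$ is a strictly dominant cocharacter of $\bS$ which separates the $\bS$-weights of $V$.
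\begin{enumerate}[(a)]
\item For $g$ in a non-empty Zariski open subset of $G$, the sequence $t^ngv$ converges to a point fixed by $\bS\bU$.
\item Suppose that $\bS$ fixes $v$ and that $Gv$ contains a point fixed by $\bS\bU$, as it does when $Gv$ is compact. Then $v$ is fixed by some $\bU'\in\mathfrak U$.
\end{enumerate}
\end{lem}
\begin{proof} (a) We may assume that $Gv$ spans $V$. For general $g$, the line $gv$ has a non-zero projection to the highest $\nu$-weight space. This projection is the limit, and $\bU$ acts trivially on that weight space.

(b) The Zariski closure $\bH$ of the stabiliser of $v$ in $G$ contains $\bS$ and a $G$-conjugate of $\bS\bU$. Now use that the maximal $L$-split tori of $\bH$ are conjugate under $\bH(L)$ \cite{BT}.
\end{proof}

If $V$ is irreducible and $\bU'\in\mathfrak U$, then $V^{\bU'}$ is a single $\bS$-weight space. If $V$ is also non-trivial, its highest and lowest $\bS$-weights differ, since $\bG$ has no anisotropic factor.

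\begin{lem}\label{frattini} Let $V$ be an algebraic representation of $\bG_K$. There is a compact open subgroup $G_0\subset G$ with the following property. If $W\subset V$ is a subspace with stabiliser $G_W$, and $T\subset\PP(W)(K)$ is a $G_W$-stable set with at least two points, then $G_0\cap G_W$ is not transitive on $T$.
\end{lem}
\begin{proof} Choose a lattice $\Lambda\subset\mathrm{Lie}(G)$ such that $G_1=\exp\Lambda$ and $G_0=\exp p\Lambda$ are pro-$p$ groups acting on $V$ by the exponential series. If $\exp(p\xi)$ preserves $W$, then so do $\xi$ and $\exp\xi$. So $G_0\cap G_W$ consists of $p$-th powers in $\Gamma=G_1\cap G_W$, and it lies in the Frattini subgroup of $\Gamma$. If it were transitive on $T$, it would generate $\Gamma$ together with the stabiliser of a point. Then $\Gamma$ would fix that point, a contradiction.
\end{proof}

\begin{lem}\label{koszul} Let $f,f'$ be sections of line bundles $\cL_1,\cL_2$ whose divisors are distinct and geometrically prime, with reduced intersection $Z$. The sections of $\cL_1$ vanishing on $Z$ are $Kf+f'H^0(X,\cL_1\otimes\cL_2^{-1})$.
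\end{lem}
\begin{proof} By the Koszul complex it suffices that $H^1(X,\cL_2^{-1})=0$. The bundle $\cL_2$ is the pull-back of an ample bundle on a flag variety $X_2$, and pull-back preserves cohomology. If $\dim X_2\geq2$, apply Kodaira vanishing. Otherwise $X_2=\PP^1$, and the bundle is $\cO(1)$ because the divisor is prime.
\end{proof}

\section{Residues along tori}

\subsection{Construction of tori}
Let $K'/K$ be finite and let $\Delta=\{|u_i|\leq r_i\}$ be an $m$-dimensional polydisc over $K'$, with $r_i\in|\overline K{}^\times|$. A function $\sum c_au^a$ has \emph{dominant monomial} $u^e$ if $|c_e|r^e>|c_a|r^a$ for all $a\neq e$. It has one if and only if it is invertible on $\mathbb T=\{|u_i|=r_i\text{ for all }i\}$.

By an \emph{$m$-torus in $\Sigma$} we mean a morphism $\Delta\to X^{\rm an}$ which maps $\mathbb T$ into $\Sigma$. Its \emph{residue} $\gamma$ sends an $m$-form on $\Sigma$ to the coefficient of $\dlog u_1\wedge\dots\wedge\dlog u_m$ in its Laurent expansion on $\mathbb T$. It defines an element of $H_m(\Sigma)\otimes K'$.

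We trivialise the relevant line bundles on $\Delta$. If $D_x$ misses $\Sigma$, then $f_x$ has a dominant monomial $u^{e(x)}$. The \emph{exponent} $e(x)\in\mathbb Z_{\geq0}^m$ is locally constant in $x$. The form $\dlog(1+h)$ is exact on $\mathbb T$ when $|h|<1$. Therefore, if $D_{x_i}$ and $D_{y_i}$ are linearly equivalent and miss $\Sigma$, then
\begin{equation}\label{det}
\gamma\Big(\bigwedge_{i=1}^m\dlog\frac{f_{x_i}}{f_{y_i}}\Big)=\det\big(e(x_i)-e(y_i)\big)_{1\leq i\leq m}.
\end{equation}

An irreducible subvariety covered by the translates of a closed subvariety under a compact group lies in one of them \cite[Lemma~4.1.2]{AS}. We need a quantitative statement of this kind, with explicit points and tori in place of a generic valuation.

\begin{lem}\label{radii} Let $R\subset K'\langle u_1,\dots,u_N\rangle$ be a finite-dimensional subspace. There are subsets $I_1,\dots,I_N$ of $|\overline K{}^\times|\cap(0,1)$, each accumulating at $0$, such that for $r\in\prod I_i$ every non-zero $f\in R$ has a dominant monomial.
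\end{lem}
\begin{proof} Let $\mathfrak o$ be the valuation ring of $K'$, with uniformiser $\pi$, and let $R^\circ$ be the unit ball of $R$. The coefficient $c_a$ of $u^a$ lies in the finite $\mathfrak o$-module $J=\mathrm{Hom}(R^\circ,\mathfrak o)$. The submodule of $J[T_1,\dots,T_N]$ generated by all the $c_aT^a$ is generated by those with $a$ in some finite set $A$. So for $a\notin A$, the functional $c_a$ is an $\mathfrak o$-linear combination of the $c_b$ with $b\in A$ and $b\leq a$. Hence, when all $r_i<1$, the maximum of $|c_a(f)|r^a$ is attained only on $A$.

Choose distinct primes $\ell_i$ exceeding all entries of the elements of $A$, and put $I_i=\{|\pi|^{k+1/\ell_i}:k\geq0\}$. The numbers $r^a$ with $a\in A$ are then distinct modulo $|K'^\times|$, so the maximum is attained only once.
\end{proof}

Now let $u_1,\dots,u_N$ be coordinates on a unit polydisc which is open in $X^{\rm an}_{K'}$. Apply the lemma to the span of the global sections of finitely many line bundles, including $\cL$. Let $m\leq N$ and $r\in\prod I_i$, and choose $a_i\in\overline K$ with $|a_i|=r_i$ for $i>m$. The conditions $|u_i|\leq r_i$ for $i\leq m$ and $u_i=a_i$ for $i>m$ then define an $m$-torus in $\Sigma$.

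\begin{lem}\label{support} Let $j\leq m$ and let $\cK$ be a compact set of divisors in the chosen linear systems, none of which contains $\{u_1=\dots=u_j=0\}$. Fix $r_{j+1},\dots,r_N$. If $r_1,\dots,r_j$ are small enough, then $e_1=\dots=e_j=0$ on $\cK$.
\end{lem}
\begin{proof} Scale the $f_x$ to have norm one on the unit polydisc. The $r$-norm of the restriction of $f_x$ to $u_1=\dots=u_j=0$ has a positive lower bound on $\cK$. The remaining terms have $r$-norm at most $\max(r_1,\dots,r_j)$.
\end{proof}

\subsection{Finiteness of orbits}
From here until the end of \S\ref{pencils} we assume the following.

\begin{setup}\label{hyp} The representations $H_1(\Sigma)$ and $H_2(\Sigma)$ are admissible.
\end{setup}

Let $\cP$ be the set of geometric irreducible components of members of $\cC$. They lie in finitely many linear systems. They, and the components of their pairwise intersections, are defined over extensions of $K$ of bounded degree. There are only finitely many such extensions, and enlarging $K$ affects neither Hypothesis \ref{hyp} nor being of Drinfeld type. So we assume that all these varieties are defined over $K$.

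Let $G_0\subset G$ be any compact open subgroup. A bar will denote the average over $G_0$.

\begin{prop}\label{codim1} The group $G_0$ has finitely many orbits on $\cP$. In particular these orbits are open in $\cP$, and every $G$-orbit in $\cP$ is compact.
\end{prop}
\begin{proof} Let $x_1,\dots,x_n\in\cP$ lie in one linear system and in distinct $G_0$-orbits. Choose coordinates near a smooth point of $D_{x_i}$ with $u_1=f_{x_i}$. By Lemma \ref{support} there is a $1$-torus whose exponent $e^{(i)}$ equals $1$ at $x_i$ and vanishes on $G_0x_j$ for $j\neq i$. Let $\gamma_i$ be its residue. Since $e^{(i)}\geq0$, the average $\bar e^{(i)}$ is positive at $x_i$, and it vanishes at the other $x_j$. Evaluating on the forms $\dlog(f_{x_j}/f_{x_n})$ shows that $\bar\gamma_1,\dots,\bar\gamma_{n-1}$ are linearly independent. So $n-1\leq\dim H_1(\Sigma)^{G_0}$.
\end{proof}

\begin{prop}\label{codim2} Let $\cA,\cA'\subset\cP$ be $G$-orbits, possibly equal. Consider the triples $(x,y,Y)$ with $x\in\cA$ and $y\in\cA'$ such that
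\begin{enumerate}[(i)]
\item $Y$ is an irreducible component of $D_x\cap D_y$, and the two divisors are transversal at a general point of $Y$;
\item there is no $k\in G_0$ with $ky=x$ and $Y\subset D_{kx}$.
\end{enumerate}
The varieties $Y$ which occur lie in finitely many $G_0$-orbits.
\end{prop}
\begin{proof} Suppose not. Choose triples $(x_i,y_i,Y_i)$, $i\geq1$, such that $Y_i$ is not $G_0$-conjugate to a component of $D_{x_j}\cap D_{y_j}$ for any $j<i$.

Fix $i$ and let $Z$ be the compact set of members of $\cA\cup\cA'$ which contain $Y_i$. The orbit $G_0(x_j,y_j)$ misses $Z\times Z$ for $j<i$, and $G_0(x_i,y_i)$ misses $Z\times\{x_i\}$ by (ii). By compactness, both statements persist when $\{x_i\}\subset Z$ are replaced by suitable open neighbourhoods $O_1\subset O_2$.

Choose coordinates near a general point of $Y_i$ with $u_1=f_{x_i}$ and $u_2=f_{y_i}$. Apply Lemma \ref{support} first with $j=2$, to choose $r_2$, and then with $j=1$, to choose $r_1$. This gives a $2$-torus for which $e_1$ is supported in $O_1$ and $e_2$ is supported in $O_2$. Let $\gamma_i$ be its residue and put
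\[\Phi_i(x,y)=e_1(x)e_2(y)-e_2(x)e_1(y),\qquad (x,y)\in\cA\times\cA'.\]
Then $\Phi_i$ vanishes on $G_0(x_j,y_j)$ for $j<i$. On $G_0(x_i,y_i)$ its second term vanishes, so $\Phi_i\geq0$ there, and $\Phi_i(x_i,y_i)=1$. Thus $\bar\Phi_i(x_j,y_j)$ is zero for $j<i$ and positive for $j=i$. It follows that the $\bar\Phi_i$ are linearly independent.

Fix $(x_0,y_0)\in\cA\times\cA'$. By \eqref{det},
\[\bar\gamma_i\Big(\dlog\frac{f_x}{f_{x_0}}\wedge\dlog\frac{f_y}{f_{y_0}}\Big)=\bar\Phi_i(x,y)-\bar\Phi_i(x_0,y)-\bar\Phi_i(x,y_0)+\bar\Phi_i(x_0,y_0).\]
So if $\sum c_i\bar\gamma_i=0$, then $\sum c_i\bar\Phi_i$ has the form $a(x)+b(y)$. By averaging we may take $a$ and $b$ to be $G_0$-invariant, and such functions form a finite-dimensional space by Proposition \ref{codim1}. Hence the $\bar\gamma_i$ span an infinite-dimensional subspace of $H_2(\Sigma)^{G_0}\otimes\overline K$, contrary to Hypothesis \ref{hyp}.
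\end{proof}

Note that (ii) holds automatically when $y\notin G_0x$.

\section{Classification of the admissible cases}

\subsection{Reduction to Schubert divisors}
Let $\cA\subset\cP$ be a $G$-orbit. It lies in $\PP(V)$, where $V$ is the space of sections of a line bundle and so is irreducible. By Proposition \ref{codim1} and Lemma \ref{contract}, $\cA$ contains a point $x_+=Kf_+$ with $f_+\in V^{\bU}$. Let $w\in G$ represent the longest element of the relative Weyl group, and put $f_-=wf_+$ and $x_-=wx_+$. Let $X_V$ be the image of $X$ under the linear system $V$. If $\dim X_V\geq2$, any two members of $\cA$ meet. If $\dim X_V=1$, then $\dim V=2$, because the members of $\cA$ are prime.

\begin{prop}\label{schubert} The point $x_+$ is fixed by $\bP$. Consequently $D_{x_+}$ is a Schubert divisor, $V$ is a fundamental representation, and $\cA$ is determined by $V$.
\end{prop}
\begin{proof} The divisor of a highest weight vector is prime only if the weight is fundamental, so the first assertion implies the others. Suppose that $\bM$ does not fix $x_+$. Then $\dim V^{\bU}>1$, so $\dim X_V\geq2$. For $m\in\bM_K$ put $Z_m=D_{x_+}\cap D_{mx_-}$.

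The cell $\bU\bM w\bU$ is open in $\bG$, and $\bU$ fixes $x_+$. So by Kleiman's theorem \cite{Kl} there is a dense open $\bM^\circ\subset\bM_K$ over which the two divisors are generically transversal along each component of $Z_m$. Being a complete intersection, $Z_m$ is then reduced. Let $\pr:V\to V^{\bU}$ be the projection to the highest weight space. The span of $\bU f_-$ contains a non-zero $\bU$-fixed vector, so $v=\pr(u_0f_-)\neq0$ for some $u_0\in\bU(L)$. As $\bM$ does not fix $x_+$, we can shrink $\bM^\circ$ so that $mv\notin Kf_+$ for all $m\in\bM^\circ$.

\emph{Step 1: for $m\in\bM(L)\cap\bM^\circ$, each component $Y$ of $Z_m$ is stable under some $\bU'\in\mathfrak U$.} Regard $Y$ as a point in the projective space of an algebraic representation, by means of its Chow form. Choose $t$ as in Lemma \ref{contract} for both this representation and $V$. The vectors $\pr(gf_+)$ and $\pr(gmf_-)$ are linearly independent for $g=mu_0m^{-1}$, hence for general $g\in G$. So for general $g$, the sequence $t^ngY$ converges to a point fixed by $\bS\bU$, while $t^ngx_+$ and $t^ngmx_-$ converge to distinct points of $\cA$.

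Choose $G_0$ so that these two points lie in different $G_0$-orbits. These orbits are open, so Proposition \ref{codim2} applies for large $n$ and shows that the $t^ngY$ lie in finitely many $G_0$-orbits. Their limit therefore belongs to $GY$. The connected group $\bS$ preserves $Z_m$, and hence $Y$. Now apply Lemma \ref{contract}(b).

\emph{Step 2: a single $\bU'\in\mathfrak U$ preserves every $Z_m$.} Put $D=D_{x_+}$. The variety $\{(g,z):z\in D\cap gD\}$ is a fibre bundle over $D\times D$ via $(g,z)\mapsto(z,g^{-1}z)$, with fibre a parabolic subgroup. So it is irreducible. Its part over the open cell is isomorphic to $\bU\times I\times\bU$, where $I=\{(m,z):z\in Z_m\}$. Hence $I$ is irreducible. By Step 1, the finitely many closed subsets $\{(m,z):\bU'z\subset Z_m\}$ cover the fibres of $I$ over a Zariski dense subset of $\bM_K$. So one of them is all of $I$.

\emph{Step 3.} By Lemma \ref{koszul}, the plane $\langle f_+,mf_-\rangle$ is $\bU'$-stable for all $m\in\bM^\circ$. It meets the weight space $V^{\bU'}$ non-trivially, and $f_+$ and $mf_-$ have different weights. Let $\mathfrak u'=\mathrm{Lie}(\bU'_K)$. According to the weight of $V^{\bU'}$, either $\mathfrak u'mf_-=Kf_+$ for all $m\in\bM^\circ$, or $\mathfrak u'f_+=Kmf_-$ for all $m\in\bM^\circ$. Since $\bM$ normalises $\mathfrak u'$, one of $m^{-1}x_+$ and $mx_-$ is independent of $m$. In both cases $\bM$ fixes $x_+$, a contradiction.
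\end{proof}

\subsection{Pencils of Schubert divisors}\label{pencils}
We use that the intersection of two Schubert varieties for opposite Borel subgroups is reduced, and geometrically irreducible if it is non-empty \cite{Ri,Br}. Since $V$ is fundamental, exactly one $L$-simple factor $\Res_{F/L}\bH$ of $\bG$ acts on it non-trivially. Here $\bH$ is absolutely almost simple over $F$.

\begin{prop}\label{linear} We have $\bH\cong\SL_{n+1}$ over $F$, in such a way that $V$ is the standard representation via an embedding $F\to K$ and $\cA=\PP^n(F)$.
\end{prop}
\begin{proof} If $\dim V=2$, then $\bH$ is an isotropic form of $\SL_2$, so it is split. Otherwise $Y=D_{x_+}\cap D_{x_-}$ is integral, and by Lemma \ref{koszul} the sections vanishing on it form the plane $W=\langle f_+,f_-\rangle$.

Take $G_0$ as in Lemma \ref{frattini}. For $g\in G$, choose $x,y\in\cA\cap\PP(gW)$ which are not conjugate under $G_0\cap G_{gW}$. Then $D_x\cap D_y=gY$ as schemes. If $k\in G_0$ satisfied $ky=x$ and $gY\subset D_{kx}$, it would preserve $gW$, which is excluded. So Proposition \ref{codim2} applies to $(x,y,gY)$. Therefore $GW$ is a finite union of $G_0$-orbits, and it is compact.

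By Lemma \ref{contract}(b) applied to $\bigwedge^2V$, the plane $W$ is stable under a minimal parabolic $\bP'=\bM\bU'$, and so under a Borel subgroup of $\bG_K$. A fundamental representation has only one Borel-stable plane, namely the one generated by a highest weight vector under the corresponding simple root subgroup $\SL_2$. So $\PP(W)$ lies in the closed orbit $X^\vee\subset\PP(V)$. The pair $(x_+,x_-)$ has a dense orbit in $X^\vee\times X^\vee$. Hence $X^\vee$ contains all its secant lines, and $X^\vee=\PP(V)$.

The $\bG_K$-orbit of $W$ in the Grassmannian of planes is now both dense and closed. A connected semisimple subgroup of $\SL(V)$ which is transitive on $\PP(V)$ is $\SL(V)$ or $\Sp(V)$, and the latter is not transitive on planes. So the image of $\bG_K$ is $\SL(V)$.

It remains to identify the form $\bH$. Let $\nu'$ be a cocharacter of $\bS$ which defines $\bP'$ and separates the weights. The image of $\bP'_K$ is the full stabiliser of the $\nu'$-weight filtration, so $W$ is a step of this filtration. Thus $Kf_+$ and $Kf_-$ are the two highest $\nu'$-weight spaces. If $\bH$ were an outer form, the set of $\bS$-weights of $V$ would be stable under $-1$, and $f_+$ and $f_-$ would have opposite weights. One of these would be $\nu'$-highest and the other $\nu'$-lowest, forcing $\dim V=2$. So $\bH=\SL_k(\mathcal D)$ for a central division algebra $\mathcal D$ over $F$. The weight spaces of $V$ then have dimension equal to the degree of $\mathcal D$, whence $\mathcal D=F$.
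\end{proof}

\begin{prop}\label{oneorbit} Distinct $G$-orbits $\cA,\cA'\subset\cP$ belong to distinct $L$-simple factors.
\end{prop}
\begin{proof} By Proposition \ref{schubert} they correspond to distinct fundamental line bundles $\cL_1,\cL_2$. Consider $x_+\in\cA$ and $x_-'\in\cA'$. The divisor $D_{x_+}$ contains a fibre of $X\to X_V$, on which $\cL_2$ is non-trivial. So $Y=D_{x_+}\cap D_{x'_-}$ is non-empty, and hence integral. Neither $\cL_1\otimes\cL_2^{-1}$ nor its inverse has a non-zero section, so $Y$ determines $(x_+,x_-')$ by Lemma \ref{koszul}. By Proposition \ref{codim2}, the $G$-orbit of this pair is compact.

If both orbits belonged to the same factor $\SL_{n+1}(F)$, this $G$-orbit would be the set of pairs of distinct points of $\PP^n(F)$, or the set of non-incident pairs of a point and a hyperplane. Neither is compact.
\end{proof}

\subsection{The proof of Theorem \ref{A}}\label{proofA}
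Clearly (b) implies (a), and (a) implies (c) by Proposition \ref{toDR}.

Assume (c). The ample bundle $\cL$ is a product of positive powers of the fundamental bundles attached to the orbits in $\cP$. By Propositions \ref{linear} and \ref{oneorbit}, $X$ is therefore a product of projective spaces, one for each $L$-simple factor, and $\cP$ consists of the pull-backs of their rational hyperplanes. This is (d).

Assume (d). It suffices to show that $\cE(\Sigma)$ is finitely generated over the distribution algebra of a compact open subgroup \cite[\S6]{ST}. For a homogeneous bundle on $\Omega^n_F$ and the group $\GL_{n+1}(F)$, this follows from \cite[Theorem 1]{Orl}; see also \cite[Prop.~4.8 and \S7]{OS}. If the bundle is irreducible, the centre acts by a character, so the same holds for $\SL_{n+1}(F)$. It continues to hold when this group is viewed as locally $L$-analytic.

Finite generation is preserved by extensions, by completed external tensor products and by tensoring with finite-dimensional representations. Finally, $\cE$ has a filtration whose graded pieces are external products of irreducible bundles on the $\PP^{n_i}$, tensored with algebraic representations of $\bG_K$. This gives (b). \qed

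\section{Representations of infinite length}

In this section we work under the hypotheses of Theorem \ref{B}. Now $\cL$ is the ample generator of the Picard group, $V$ is its space of sections \emph{over $L$}, and $d=\dim V$. The closed orbit $X^\vee\subset\PP(V)$ has dimension $N$ and spans $\PP(V)$. The set $\cC=X^\vee(L)$ is Zariski dense in it.

\subsection{Tori near a transversal intersection}
Let $W\subset V$ be a subspace of dimension $m$. A point $z\in X(\overline K)$ is \emph{good for $W$} if $W=\{f\in V:f(z)=0\}$ and the differentials of a basis of $W$ are independent at $z$.

\begin{lem}\label{good} Let $m<N$. If the zero scheme $Y$ of $W$ is geometrically integral of codimension $m$, then $W$ has a good point. This holds for the span of $m$ general points of $\cC$.
\end{lem}
\begin{proof} We have $H^i(X,\cL^k)=0$ for $0<i<N$ and all $k$. So the Koszul complex shows that, whenever $Y$ has codimension $m$, it is geometrically connected and $W$ is the space of all sections vanishing on $Y$. If $Y$ is geometrically integral, Lemma \ref{radii} applied on a polydisc in its smooth locus yields a good point.

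Schubert varieties are normal \cite{Br}. By \cite{Kl}, a general intersection of $m$ translates therefore has codimension $m$ and is smooth in codimension one. As it is a connected complete intersection, it is normal and geometrically integral.
\end{proof}

Fix $W$ and a good point $z\in X(K')$, where $K'/K$ is finite. Trivialise $\cL$ near $z$ and choose an $m$-dimensional analytic slice through $z$ which is transversal to $Y$. Near $z$, the elements of $W$ identify the slice with a neighbourhood of $0$ in $W^\vee\otimes K'$. We let $B$ denote a small ball about $z$ in the slice.

A \emph{shape} is a basis $u_1,\dots,u_m$ of $W$ together with radii $r_i\in|\overline K{}^\times|$ such that $1,r_1,\dots,r_m$ are distinct modulo $|K'^\times|$. To \emph{rescale} a shape is to multiply all the radii by one power of $|p|$. For $y\in B(K')$, let $\Delta_y$ be the polydisc of this shape centred at $y$.

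\begin{lem}\label{local} \leavevmode
\begin{enumerate}[(a)]
\item As $B$ shrinks, the points of $\PP(V)(L)$ whose divisors meet $B$ approach $\PP(W)$ uniformly. In particular, the $m$-dimensional subspaces of $V$ with a common zero in $B$ tend to $W$.
\item Let $B$ be small, and rescale the shape to be small enough. For every $y\in B(K')$, each non-zero $f\in V$ has a dominant monomial on $\Delta_y$, and it has degree at most one. So $\Delta_y$ is an $m$-torus in $\Sigma$. We say that $f$ has \emph{colour} $k$ if this monomial is $u_k-u_k(y)$, and colour $0$ if it is constant.
\item In this situation, let $f_1,\dots,f_m\in V$ be non-zero, let $a\geq1$, and let $\eta$ be an $m$-form on $\Delta_y$. The residue of $\eta/(f_1\cdots f_m)^a$ vanishes unless the colours of the $f_k$ are a permutation of $1,\dots,m$. In that case the $f_k$ have a common zero in $\Delta_y$ and form a coordinate system, and the residue is the sign of the permutation times the coefficient of
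\[(f_1\cdots f_m)^{a-1}df_1\wedge\dots\wedge df_m\]
in $\eta$.
\end{enumerate}
\end{lem}
\begin{proof} Part (a) holds because $f\mapsto|f(z)|$ is a norm on $V/W$.

(b) For $f\in V$ of norm one, $\max(|f(y)|,\|d_yf\|)$ has a positive lower bound at $y=z$, and hence on a small ball. After rescaling, the terms of degree at least two are therefore smaller than the largest term of degree at most one. The non-zero terms of degree at most one have distinct norms, by the choice of radii.

(c) If colour $k$ does not occur, the Laurent expansion has no negative power of the $k$-th coordinate. If all colours occur, then up to order and scalars the $f_k$ differ from the coordinates by functions of smaller norm. So they define an automorphism of $\Delta_y$ which preserves the torus. Expand $\eta$ in these new coordinates. Every term of $\eta/(f_1\cdots f_m)^a$ is exact on the torus, except for the multiple of $\dlog f_1\wedge\dots\wedge\dlog f_m$. The residue of the latter form is the sign of the permutation, as in \eqref{det}.
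\end{proof}

Choose $a\geq1$ such that $\cE\otimes\cL^{am}$ is globally generated. For $s\in H^0(X,\cE\otimes\cL^{am})$ and $x=(x_1,\dots,x_m)\in\cC^m$, put
\[s_x=s/(f_{x_1}\cdots f_{x_m})^a\in\cE(\Sigma).\]
An $\cE^\vee$-valued $m$-form $\theta$ on $B$ gives a continuous $K$-linear map $\gamma_{y,\theta}:\cE(\Sigma)\to K'$, by pairing with $\theta$ and taking the residue on $\Delta_y$.

\subsection{Intersections with moduli}
\begin{thm}\label{moduli} If $X$ is neither a projective space nor a quadric, then $\cE(\Sigma)$ has an infinite strictly increasing chain of closed invariant subspaces.
\end{thm}
\begin{proof} Let $n$ be the absolute rank of $\bG$ and put $m=n+1$. The standard dimension formulae give the following bounds for the varieties in question.
\[
\begin{array}{c|c|c|c}
\text{type}& N\geq & d\geq & \dim\bG\\ \hline
A_n,\ n\geq4 & 2n-2 & n(n+1)/2 & n(n+2)\\
B_n,\ C_n,\ n\geq3 & 2n & 3n+1 & n(2n+1)\\
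D_n,\ n\geq 4& 2n-2 & 3n-1 & n(2n-1)\\
G_2,\ F_4 & 5,\ 15 & 14,\ 26 & 14,\ 52\\
E_6,\ E_7,\ E_8 & 16,\ 27,\ 57 & 27,\ 56,\ 248 & 78,\ 133,\ 248
\end{array}
\]
In every case $m<N$ and $m\cdot\min(N,d-m)>\dim\bG$.

Consider the rational map from $(X^\vee)^m$ to the Grassmannian which sends a tuple to its span. The affine tangent space of $X^\vee$ at one point, together with $m-1$ further general points, spans a space of dimension $\min(N+m,d)$. So the differential of this map has generic rank $m\cdot\min(N,d-m)$, and its image has larger dimension than any $\bG$-orbit. Hence we can choose general tuples $x^{(1)},x^{(2)},\ldots\in\cC^m$, with spans $W_1,W_2,\dots$, such that $W_j$ lies outside the Zariski closure of $\bG W_i$ for all $i<j$.

Let $E_j\subset\cE(\Sigma)$ be the closed span of the $s_{gx^{(i)}}$, for all $s$, all $g\in G$ and all $i\leq j$. It is $G$-stable. Take a good point $z$ for $W_j$ and a shape whose basis is given by $x^{(j)}$. By Lemma \ref{local}(a), if $B$ is small, no $gW_i$ with $i<j$ has a common zero in $B$. So $\gamma_{z,\theta}$ kills $E_{j-1}$ for every $\theta$, by Lemma \ref{local}(c).

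Now choose $s$ and $\theta_0$ with $\langle s,\theta_0\rangle(z)\neq0$, and put $\theta=(u_1\cdots u_m)^{a-1}\theta_0$. Then $\gamma_{z,\theta}(s_{x^{(j)}})\neq0$. Thus $E_{j-1}\neq E_j$.
\end{proof}

\subsection{Quadrics}
Let $X$ be a quadric of dimension $N\geq3$. Its linear sections have no moduli under the orthogonal group, so we use instead the many divisors which pass through a single linear section.

The space $V$ carries a non-degenerate $G$-invariant quadratic form, and $\cC$ is its set of isotropic lines. Let $W\subset V$ be a non-degenerate isotropic subspace of dimension $m=3$. If $N\geq4$, it has a good point by Lemma \ref{good}. If $N=3$, we choose $W$ with $W^\perp$ anisotropic, which is possible because every non-degenerate ternary form over $L$ contains an anisotropic plane. Then the zero scheme of $W$ is a pair of conjugate points, and both are good.

Let $T=\cC\cap\PP(W)$. This is the set of rational points of a conic, so $T\cong\PP^1(L)$. A shape $\sigma$ colours $\PP(W)(K')$ with the colours $1,2,3$, according to the dominant monomial. The colouring is locally constant and unchanged by rescaling. For $x\in T^3$, let $\Phi_\sigma(x)$ be the sign of the permutation formed by its three colours, or $0$ if two colours agree. Let $\rho$ be the $K$-span of the functions $\Phi_\sigma$. It is a smooth representation of $\mathrm O(W)\cong\mathrm{PGL}_2(L)\times\{\pm1\}$.

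\begin{lem}\label{rho} The representation $\rho$ has infinite length.
\end{lem}
\begin{proof} Smooth representations of finite length are admissible \cite[II.2.8]{Vig}. So it suffices to show that $\rho^{H}$ is infinite-dimensional, for a torsion-free compact open subgroup $H\subset\mathrm O(W)$.

Take distinct $x_1,x_2,x_3\in T$ and put $u_k=f_{x_k}$. Fix $r_1/r_2$ and make $r_1/r_3$ small. The line through $x_1$ and $x_2$ meets $T$ nowhere else. So the colours $1$ and $2$ occupy arbitrarily small neighbourhoods $A_1$ and $A_2$ of $x_1$ and $x_2$ in $T$. With $\varphi=1_{A_1\times A_2}-1_{A_2\times A_1}$, we have
\[\Phi_\sigma(y_1,y_2,y_3)=(\partial\varphi)(y_1,y_2,y_3):=\varphi(y_1,y_2)+\varphi(y_2,y_3)+\varphi(y_3,y_1).\]
An isometry exchanging $x_1$ and $x_2$ has order two. So the open orbits $H(x_1,x_2)$ and $H(x_2,x_1)$ are distinct, and the $H$-average of $\varphi$ is a non-zero multiple of the difference of their characteristic functions. There are infinitely many such orbits, since the space of pairs of distinct points is not compact. The $H$-invariant alternating functions killed by $\partial$ have the form $b(y_1)-b(y_2)$ with $b$ invariant, and they form a finite-dimensional space. The claim follows.
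\end{proof}

\begin{thm}\label{quadric} If $X$ is a quadric of dimension at least three, then $\cE(\Sigma)$ has infinite length.
\end{thm}
\begin{proof} Choose the generators $f_x$, for $x\in T$, to be polynomial in $x$ on each of two discs which partition $\PP^1(L)$. Let $\eta$ be a $3$-form on $W^\vee\otimes K$ whose coefficient is a homogeneous polynomial of degree $3a-3$. For a triple $x$ of distinct points, let $q_\eta(x)$ be the coefficient of $(f_{x_1}f_{x_2}f_{x_3})^{a-1}df_{x_1}\wedge df_{x_2}\wedge df_{x_3}$ in $\eta$.

The $q_\eta$ form a finite-dimensional space $R$. They come from rational sections of a line bundle on $(\PP^1)^3$, with a power $\delta$ of $\det(f_{x_1},f_{x_2},f_{x_3})$ as common denominator. So a non-zero element of $R$ vanishes on no non-empty open set. The elements of $\rho$ are locally constant and vanish near the diagonals. Hence multiplication embeds $\rho\otimes R$ into $C^{\rm an}(T^3,K)$.

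For a subrepresentation $\rho'\subset\rho$, the space $\rho'R$ is closed in $C^{\rm an}(T^3,K)$. Indeed, it is the preimage of $\delta\rho'R$ under multiplication by $\delta$, and every space of locally polynomial functions of bounded degree is closed. Define
\[\Pi(\rho')=\{\gamma\in\cE(\Sigma)':\ (x\mapsto\gamma(g\cdot s_x))\in\rho'R\ \text{ for all $g\in G$ and all }s\}.\]
The map $x\mapsto g\cdot s_x$ is locally analytic with values in each $\cE(\Sigma_n)$, so it induces a continuous map $\cE(\Sigma)'\to C^{\rm an}(T^3,K)$. Therefore $\Pi(\rho')$ is a closed $G$-stable subspace. By Lemma \ref{rho}, it suffices to show that $\rho'\subsetneq\rho''$ implies $\Pi(\rho')\neq\Pi(\rho'')$.

Choose $\Psi=\sum c_i\Phi_{\sigma_i}\in\rho''\setminus\rho'$. By Lemma \ref{local}(a), we can take $B$ so small that the following holds whenever $gW$ has a common zero in $B$.
\begin{itemize}
\item This zero is unique and $K'$-rational.
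\item There is an isometry $\iota:gW\to W$, equal to the identity if $gW=W$, such that $d_yf\in W\otimes K'$ and $\iota f$ have the same $\sigma_i$-colour, for all $i$, all $y\in B(K')$ and all non-zero $f\in gW$.
\end{itemize}
The first point follows from the inverse function theorem. For the second, a subspace close to $W$ is carried onto $W$ by an isometry of $V$ close to the identity, and the colourings are locally constant.

Rescale each $\sigma_i$ as in Lemma \ref{local}(b), and partition $B(K')$ by finitely many disjoint polydiscs $\Delta_y\subset B$ of this shape. Fix $\theta$ on $B$, let $\gamma_i$ be the sum of the $\gamma_{y,\theta}$ over the partition, and put $\gamma=\sum c_i\gamma_i$.

We compute $\gamma(g\cdot s_x)$ by Lemma \ref{local}(c). It vanishes if $gW$ has no common zero in $B$. Otherwise, for each $i$, only the polydisc containing this zero contributes. On that polydisc no non-zero $f\in gW$ has colour $0$, so its colour is the $\sigma_i$-colour of $\iota f$. The coefficient in Lemma \ref{local}(c) does not depend on $i$, and as a function of $x$ it is an element $q\in R\otimes K'$. Thus
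\[\gamma(g\cdot s_x)=\Psi(\iota g\,x)\,q(x).\]
This function lies in $\rho''R\otimes K'$, because $\iota g\in\mathrm O(W)$.

For $g=1$ we can choose $s$ and $\theta$ so that $q\neq0$. Compose $\gamma$ with a $K$-linear map $K'\to K$ which does not kill $q$. The result lies in $\Pi(\rho'')$ but not in $\Pi(\rho')$.
\end{proof}

\section{The symplectic and orthogonal spaces}

\subsection{Admissibility and length}
The Siegel half-space of \cite{QY} is the space of Lagrangian subspaces which are transverse to every $L$-rational Lagrangian, with $G=\Sp_{2n}(L)$. For an isotropic non-degenerate quadratic space of dimension $k\geq3$, the orthogonal space defined as in \cite{DGL} consists of the isotropic lines which are orthogonal to no rational isotropic line. Here $G$ is the spin group. Theorems \ref{A} and \ref{B} give the following.

\begin{cor} Let $\cE\neq0$ be a homogeneous vector bundle.
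\begin{enumerate}[(a)]
\item On the Siegel half-space, $\cE(\Sigma)'$ is admissible if and only if $n=1$. It has infinite length for $n\geq2$.
\item On the orthogonal space, $\cE(\Sigma)'$ is admissible if and only if $k=3$, or $k=4$ and the form is split. It has infinite length for $k\geq5$.
\end{enumerate}
\end{cor}

\subsection{The proof of Theorem \ref{C}}\label{proofC}
Here $X^\vee$ is the Lagrangian Grassmannian. Since $n\geq3$, it has dimension at least $6$ and codimension at least $7$ in $\PP(V)$. A general tuple $(x_0,\dots,x_5)\in\cC^6$ has the following properties.
\begin{enumerate}[(i)]
\item The span $W$ of $x_1,\dots,x_5$ has a good point, and $X^\vee\cap\PP(W)=\{x_1,\dots,x_5\}$.
\item The stabiliser of $(x_1,\dots,x_5)$ in $G$ is $\{\pm1\}$.
\item The tuple $(x_1,\dots,x_5)$ is not in the closure of the $G$-orbit of any other ordered tuple of five distinct elements of $\{x_0,\dots,x_5\}$.
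\end{enumerate}

Property (i) follows from Lemma \ref{good} and the generalised trisecant lemma \cite[Prop.~2.6]{CC}. By the latter, the span of $m$ general points of a non-degenerate irreducible variety of codimension greater than $m$ contains no other point of that variety.

For (ii), use symmetric matrices as coordinates, so that the five Lagrangians are $\infty,0,B_1,B_2,B_3$. The stabiliser is the subgroup of $\GL_n$ preserving the three forms $B_i$. It commutes with $B_1^{-1}B_2$ and $B_1^{-1}B_3$, which in general generate the matrix algebra. So it is $\{\pm1\}$.

For (iii), the trace of the matrix cross-ratio is a continuous $G$-invariant of four pairwise transverse Lagrangians. These invariants already separate the tuples in question when the $x_i$ are general scalar matrices, and hence they do so in general.

Put $\omega=\bigwedge_{k=1}^5\dlog(f_{x_k}/f_{x_0})$ and consider the $G$-equivariant map
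\[H_5(\Sigma)\longrightarrow C^\infty(G/\{\pm1\},K),\qquad\gamma\longmapsto\big(g\mapsto\gamma(g\omega)\big).\]
Let $\gamma$ be the residue of the torus $\Delta_z$, for a good point $z$ and a shape with $u_k=f_{x_k}$. Let $A_k\subset\cC$ be the set of points of colour $k$, for $1\leq k\leq5$. By (i) and Lemma \ref{local}(a), rescaling makes $A_k$ an arbitrarily small neighbourhood of $x_k$.

By \eqref{det}, $\gamma(g\omega)$ vanishes unless $gx_0,\dots,gx_5$ have six different colours. By (iii), once the $A_k$ are small, this forces $gx_k\in A_k$ for $1\leq k\leq 5$, and then $\gamma(g\omega)=1$. Orbits of algebraic actions over $L$ are locally closed, so by (ii) the orbit map embeds $G/\{\pm1\}$ homeomorphically into $\cC^5$. Therefore $g\mapsto\gamma(g\omega)$ is the characteristic function of an arbitrarily small compact open neighbourhood of the identity.

Composing $\gamma$ with a $K$-linear retraction $K'\to K$ shows that this function lies in the image of $H_5(\Sigma)$. Averaging it gives a non-zero multiple of the characteristic function of any compact open subgroup which contains its support. So the image contains $C_c^\infty(G/\{\pm1\},K)$, and every irreducible smooth representation of $G/\{\pm1\}$ is a quotient of this space. \qed

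\begin{thebibliography}{99}
\bibitem{AS} K. Ardakov and T. Schmidt, \emph{Irreducibility results for equivariant $\mathcal D$-modules on rigid analytic spaces}, preprint (2025).
\bibitem{BT} A. Borel and J. Tits, \emph{Groupes r\'eductifs}, Publ. Math. IH\'ES 27 (1965).
\bibitem{Br} M. Brion, \emph{Lectures on the geometry of flag varieties}, in: Topics in cohomological studies of algebraic varieties, Birkh\"auser (2005).
\bibitem{CC} L. Chiantini and C. Ciliberto, \emph{Weakly defective varieties}, Trans. Amer. Math. Soc. 354 (2002).
\bibitem{DGL} H. Darmon, L. Gehrmann and M. Lipnowski, \emph{Rigid meromorphic cocycles for orthogonal groups}, arXiv:2308.14433.
\bibitem{dS} E. de Shalit, \emph{Residues on buildings and de Rham cohomology of $p$-adic symmetric domains}, Duke Math. J. 106 (2001).
\bibitem{Em} M. Emerton, \emph{Locally analytic vectors in representations of locally $p$-adic analytic groups}, Mem. Amer. Math. Soc. 248 (2017).
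\bibitem{IS} A. Iovita and M. Spiess, \emph{Logarithmic differential forms on $p$-adic symmetric spaces}, Duke Math. J. 110 (2001).
\bibitem{Kl} S. Kleiman, \emph{The transversality of a general translate}, Compositio Math. 28 (1974).
\bibitem{MM} Y. Morita and A. Murase, \emph{Analytic representations of $\SL_2$ over a $\mathfrak p$-adic number field}, J. Fac. Sci. Univ. Tokyo Sect. IA 28 (1981).
\bibitem{Orl} S. Orlik, \emph{Equivariant vector bundles on Drinfeld's upper half space}, Invent. Math. 172 (2008).
\bibitem{OS} S. Orlik and M. Strauch, \emph{On Jordan--H\"older series of some locally analytic representations}, J. Amer. Math. Soc. 28 (2015).
\bibitem{Qi} Z. Qi, \emph{Morita's duality for split reductive groups}, arXiv:1408.5742.
\bibitem{QY} Z. Qi and C. Yang, \emph{Morita's theory for the symplectic groups}, arXiv:1408.5747.
\bibitem{Ri} R. W. Richardson, \emph{Intersections of double cosets in algebraic groups}, Indag. Math. 3 (1992).
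\bibitem{Sch} P. Schneider, \emph{The cohomology of local systems on $p$-adically uniformized varieties}, Math. Ann. 293 (1992).
\bibitem{SS} P. Schneider and U. Stuhler, \emph{The cohomology of $p$-adic symmetric spaces}, Invent. Math. 105 (1991).
\bibitem{STbv} P. Schneider and J. Teitelbaum, \emph{$p$-adic boundary values}, Ast\'erisque 278 (2002).
\bibitem{ST} P. Schneider and J. Teitelbaum, \emph{Algebras of $p$-adic distributions and admissible representations}, Invent. Math. 153 (2003).
\bibitem{Spe} C. Spenke, \emph{On the sheaf cohomology of some $p$-adic period domains with coefficients in certain line bundles}, arXiv:2303.12764.
\bibitem{Vig} M.-F. Vign\'eras, \emph{Repr\'esentations $l$-modulaires d'un groupe r\'eductif $p$-adique avec $l\neq p$}, Progr. Math. 137, Birkh\"auser (1996).
\end{thebibliography}

\end{document}
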